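\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
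\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Powers of Sums of Ideals: An Exact Formula for Associated Primes and the Persistence Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For ideals $I$ and $J$ in disjoint sets of variables over any field, we give an exact formula for the associated primes of every power of $I+J$. It yields irredundant primary decompositions. It also shows that $I+J$ has the persistence property whenever $I$ and $J$ do, which answers a question of Swanson and Walker. We then construct homogeneous ideals in polynomial rings, over every field, that answer three questions of Nguyen and Tran in the negative: $\Ass(A/I^2)$ can differ from $\Ass(I/I^2)$; persistence of $I$ alone does not imply persistence of $I+J$; and the associated primes of the powers of $I$ and $J$ do not determine those of $(I+J)^2$.
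\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and let $A$ and $B$ be Noetherian $K$-algebras such that $C=A\otimes_K B$ is Noetherian. The main case is that of polynomial rings in disjoint sets of variables. Let $I\subsetneq A$ and $J\subsetneq B$ be ideals, and write $I+J$ for $IC+JC$. For a set $\mathcal X$ of primes of $A$ and a set $\mathcal Y$ of primes of $B$, put
$$
\mathcal X*\mathcal Y=\bigcup_{P\in\mathcal X,\ Q\in\mathcal Y}\Min\bigl(C/(P+Q)\bigr).
$$

The aim of this paper is to find $\Ass(C/(I+J)^n)$ for each individual $n$.

Swanson and Walker \cite[Theorem 1.4]{SW} bounded this set from above and computed its union over all $n$. Nguyen and Tran \cite[Theorem 4.1]{NT} sharpened their bound to
\begin{equation}\label{eq:NT}
\begin{aligned}
\bigcup_{i+j=n+1}\Ass(I^{i-1}/I^i)*\Ass(J^{j-1}/J^j)
&\subseteq \Ass\bigl(C/(I+J)^n\bigr)\\
&\subseteq\bigcup_{i+j=n+1}\Ass(A/I^i)*\Ass(J^{j-1}/J^j),
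\end{aligned}
\end{equation}
where $i,j\ge1$. The two bounds agree if $\Ass(A/I^i)=\Ass(I^{i-1}/I^i)$ for all $i$, as happens for monomial ideals. To remove this hypothesis, we record for how many consecutive powers a single element witnesses an associated prime.

\begin{definition}\label{def:A}
For integers $i,e\ge0$, let $\cA_i^e(I)$ be the set of primes $P$ of $A$ such that
$$
P=I^{i+1}:f=I^{i+1+e}:f\qquad\text{for some } f\in I^i .
$$
\end{definition}

Thus $\cA^0_i(I)=\Ass(I^i/I^{i+1})$, and Lemma~\ref{lem:basic} shows that $\Ass(A/I^n)$ is the union of the sets $\cA_i^e(I)$ with $i+e=n-1$. Our main theorem, proved in Section~\ref{sect:main}, is the following.

\begin{theorem}\label{thm:formula}
For all $k,e\ge0$,
$$
\cA_k^e(I+J)=\bigcup_{i+j=k}\cA_i^e(I)*\cA_j^e(J).
$$
Consequently, for every $n\ge1$,
$$
\Ass\bigl(C/(I+J)^n\bigr)=\bigcup_{i+j+e=n-1}\cA_i^e(I)*\cA_j^e(J).
$$
\end{theorem}

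We give three applications. The first concerns the primary decompositions of \cite[Theorem 1.5]{SW}, which need an algebraically closed field and may be redundant. Let $A$ and $B$ be polynomial rings. Let $P_1,\dots,P_r$ be the primes associated to some power of $I$, finite in number by Brodmann \cite{Br}. By \cite[Lemma 2.1]{SW} one can write $I^m=\bigcap_k p_{mk}$, where $p_{mk}$ is $P_k$-primary or equal to $A$, and $A=p_{0k}\supseteq p_{1k}\supseteq\cdots$. Choose $Q_\ell$ and $q_{m\ell}$ for $J$ in the same way.

\begin{corollary}\label{cor:primary}
Let $A$ and $B$ be polynomial rings over any field, and put $D_{k\ell}=\sum_{i=0}^n p_{ik}q_{n-i,\ell}$. Then
$$
(I+J)^n=\bigcap_{\cP}\,\bigl(D_{k\ell}C_{\cP}\cap C\bigr)
$$
is an irredundant primary decomposition. Here $\cP$ runs over the second set displayed in Theorem~\ref{thm:formula}, and $k,\ell$ are determined by $P_k=\cP\cap A$ and $Q_\ell=\cP\cap B$.
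\end{corollary}

For the second application, call $I$ \textbf{persistent} if $\Ass(A/I^n)\subseteq\Ass(A/I^{n+1})$ for all $n\ge1$.

\begin{question}[{\cite[Question 1.6]{SW}}]\label{ques:SW}
If $I$ and $J$ are persistent, under what conditions is $I+J$ persistent?
\end{question}

The sum was known to be persistent when $I$ is non-zero and normal \cite[Corollary 1.7]{SW}, when $I^{n+1}:I=I^n$ for all $n$, and when $I$ is a persistent monomial ideal \cite{NT}. It turns out that no condition is needed. In the statement we use the ideal
$$
J_0=(u^4,u^3v,uv^3,v^4,u^2v^2w)\subseteq K[u,v,w]
$$
from \cite[Section 4]{SW}, and we put $Q_0=(u,v,w)$.

\begin{theorem}\label{thm:persist}
\leavevmode
\begin{enumerate}
\item If $I$ and $J$ are persistent, then so is $I+J$, and for all $n\ge1$,
$$
\Ass\bigl(C/(I+J)^n\bigr)=\bigcup_{\substack{a+b=n+1\\ a,b\ge1}}\Ass(A/I^a)*\Ass(B/J^b).
$$
\item For a fixed ideal $I$, the following are equivalent:
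\begin{enumerate}
\item $I+J$ is persistent for every choice of $B$ and $J$;
\item $I+J_0$ is persistent;
\item $\Ass(I^{n-1}/I^n)\subseteq\Ass(I^n/I^{n+1})$ for all $n\ge1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

One might hope that in polynomial rings the formula in part (1) holds for all ideals, so that Definition~\ref{def:A} would be unnecessary. Nguyen and Tran asked three questions in this direction about homogeneous ideals in polynomial rings.
\begin{itemize}
\item Is there a formula for $\Ass(C/(I+J)^n)$ in terms of the associated primes of the powers of $I$ and $J$ \cite[Question 1.1]{NT}?
\item Is $\Ass(A/I^n)=\Ass(I^{n-1}/I^n)$ for all $n$, at least in characteristic zero \cite[Question 3.1]{NT}?
\item If $I$ is persistent and $J$ is arbitrary, is $I+J$ persistent \cite[Introduction]{NT}?
\end{itemize}
They gave counterexamples to the second statement over singular rings, and knew of none in a polynomial ring of any characteristic. Our third application answers all three questions negatively. Most of the work in the paper goes into it.

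\begin{theorem}\label{thm:counter}
Over every field $K$ there are a standard graded polynomial ring $A$, homogeneous ideals $I$ and $I'$, and a prime $P$ generated by variables, with these properties.
\begin{enumerate}
\item $I$ is persistent, and $P\in\Ass(A/I^n)=\Ass(A/(I')^n)$ for all $n\ge1$.
\item $P\notin\Ass(I/I^2)$, whereas $P\in\Ass(I'/(I')^2)$.
\item $P+Q_0$ is associated to $I+J_0$ and to $(I'+J_0)^2$, but not to $(I+J_0)^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The first formula in Theorem~\ref{thm:formula} can be iterated, so it handles sums of any finite number of ideals. We prove it for arbitrary filtrations. It has the same shape as the K\"unneth formula for barcodes in persistent homology \cite{CF,GP}, where the length of a product of two bars is the smaller of their lengths. Our proof does not use that theory.
\end{remark}

\section{Preparatory Lemmas}

Lemmas \ref{lem:basic}--\ref{lem:key} are used for Theorem~\ref{thm:formula}, and Lemmas \ref{lem:seed}--\ref{lem:gadget} for Theorem~\ref{thm:counter}.

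A \textbf{filtration} of $A$ is a chain of ideals $A=I_0\supseteq I_1\supseteq\cdots$. We define $\cA_i^e(I_\bullet)$ as in Definition~\ref{def:A}, with $I_m$ in place of $I^m$. Given filtrations $I_\bullet$ of $A$ and $J_\bullet$ of $B$, put $W_n=\sum_{i+j=n}I_iJ_j$. For the filtrations by powers, $W_n=(I+J)^n$.

We use two results of H\`a, Nguyen, Trung and Trung \cite[Lemma 2.4, Theorem 2.5, Proposition 3.3]{HNTT}. First, for finitely generated modules $U$ over $A$ and $V$ over $B$,
\begin{equation}\label{eq:tensor}
\Ass_C(U\otimes_KV)=\Ass_A(U)*\Ass_B(V),
\end{equation}
and every prime in $\Min(C/(P+Q))$ contracts to $P$ in $A$ and to $Q$ in $B$. Second, multiplication induces an isomorphism of $C$-modules
\begin{equation}\label{eq:gr}
\bigoplus_{i+j=k}(I_i/I_{i+1})\otimes_K(J_j/J_{j+1})\cong W_k/W_{k+1}.
\end{equation}

\begin{lemma}\label{lem:basic}
We have $\cA_i^{e+1}(I_\bullet)\subseteq\cA_i^e(I_\bullet)\subseteq\cA_i^0(I_\bullet)=\Ass(I_i/I_{i+1})$, and for $n\ge1$,
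$$
\Ass(A/I_n)=\bigcup_{i+e=n-1}\cA_i^e(I_\bullet).
$$
\end{lemma}

\begin{proof}
Only the inclusion $\subseteq$ in the display needs an argument. Let $P=I_n:f$ be prime. Let $i$ be the largest integer such that $sf\in I_i$ for some $s\notin P$, and fix such an $s$. Then $0\le i<n$ and $I_n:sf=P$. The ideal $I_{i+1}:sf$ contains $I_n:sf$, and it lies in $P$ by the maximality of $i$. So $P\in\cA_i^{n-1-i}(I_\bullet)$.
\end{proof}

A basis of a vector space is \textbf{adapted} to a subspace if some subset of the basis spans that subspace. The next fact is standard.

\begin{lemma}\label{lem:flags}
For any two finite chains of subspaces of a vector space $V$, there is a basis adapted to every member of both chains.
\end{lemma}

\begin{proof}
Let $U_\bullet$ and $U'_\bullet$ be the chains, descending from $U_0=U_0'=V$ to $0$. For each $i,j$ choose elements of $U_i\cap U'_j$ that form a basis modulo $(U_{i+1}\cap U'_j)+(U_i\cap U'_{j+1})$. For fixed $i$ and varying $j$, these give a basis of $U_i/U_{i+1}$. So together they form a basis of $V$. By descending induction on $i+j$, it is adapted to every $U_i\cap U'_j$. Now take $i=0$ or $j=0$.
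\end{proof}

The following lemma refines the colon formula of H\`a, Jayanthan, Kumar and Nguyen \cite[Section 3]{HJKN}.

\begin{lemma}\label{lem:key}
Let $P\subseteq A$ and $Q\subseteq B$ be ideals, and let $k,e\ge0$. Then
$$
W_k\cap\bigl(W_{k+1+e}:(P+Q)\bigr)\subseteq W_{k+1}+\sum_{i+j=k}\bigl(I_i\cap(I_{i+1+e}:P)\bigr)\bigl(J_j\cap(J_{j+1+e}:Q)\bigr).
$$
\end{lemma}

\begin{proof}
Put $N=k+1+e$. By Lemma~\ref{lem:flags}, choose a $K$-basis $\{\alpha\}$ of $A$ adapted to $I_m$ and to $I_m:P$ for all $m\le N$. Let $o(\alpha)$ be the largest $m\le N$ with $\alpha\in I_m$. Choose a basis $\{\beta\}$ of $B$ and define $o(\beta)$ in the same way, using $J_m$ and $J_m:Q$. For $n\le N$, the ideal $W_n$ is spanned by the $\alpha\otimes\beta$ with $o(\alpha)+o(\beta)\ge n$. In particular $W_N=\bigoplus_\beta I_{N-o(\beta)}\otimes\beta$, and so
$$
W_N:P=\bigoplus_\beta\,(I_{N-o(\beta)}:P)\otimes\beta .
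$$

Let $h$ belong to the left side of the asserted inclusion, and let $\alpha\otimes\beta$ occur in $h$ with non-zero coefficient. Put $i=o(\alpha)$ and $j=o(\beta)$. Then $i+j\ge k$. The last display gives $\alpha\in I_{N-j}:P$, because the basis is adapted to this ideal. Symmetrically, $\beta\in J_{N-i}:Q$. If $i+j>k$, then $\alpha\otimes\beta\in W_{k+1}$. If $i+j=k$, then $N-j=i+1+e$ and $N-i=j+1+e$, so $\alpha\otimes\beta$ lies in the sum on the right.
\end{proof}

From now on, $R=K[z_{ij}:1\le i\le4,\ 1\le j\le3]$, and $\n$ is the ideal generated by its twelve variables. Nguyen and Tran \cite[Example 3.9]{NT} found an ideal in the entries of a $3\times3$ matrix, in characteristic $2$, that has the property in the next lemma. They also showed that no homogeneous ideal has it in characteristic zero \cite[Lemma 2.3]{NT}. Our ideal is not homogeneous, and it works over every field.

\begin{lemma}\label{lem:seed}
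Let $\rho_i=z_{i1}z_{i2}z_{i3}$, $\gamma_j=z_{1j}z_{2j}z_{3j}z_{4j}$, and $b_{ij}=(\rho_i-\gamma_j)/z_{ij}$. Let $H$ be the $\n$-primary ideal generated by all $z_{ij}^2$, all $z_{ij}z_{kl}$ with $i\ne k$ and $j\ne l$, and all $b_{ij}$. Put
$$
\phi=4(\rho_1+\rho_2+\rho_3+\rho_4)-5(\gamma_1+\gamma_2+\gamma_3).
$$
Then $\n\phi\subseteq H^2$ and $\phi\notin H$.
\end{lemma}

\begin{proof}
Let $\lambda\colon R\to K$ send a polynomial to the sum of its coefficients at the seven monomials $\rho_i,\gamma_j$. No monomial generator of $H$ divides any of the seven. For a monomial $\mu$, the product $\mu\rho_i/z_{ij}$ is one of the seven exactly when $\mu=z_{ij}$, and the same holds for $\mu\gamma_j/z_{ij}$. Hence $\lambda(\mu b_{ij})=0$, and so $\lambda(H)=0$. Since $\lambda(\phi)=16-15=1$, we get $\phi\notin H$.

By symmetry it remains to show that $z\phi\in H^2$ for $z=z_{11}$. We work modulo $H^2$. For $k,l\ge2$ we have $z(\rho_k-\gamma_l)=(zz_{kl})b_{kl}\equiv0$. So $z\rho_2$, $z\rho_3$, $z\rho_4$, $z\gamma_2$ and $z\gamma_3$ all have the same class $\theta$. Also $z(\rho_1-\gamma_1)=z^2b_{11}\equiv0$. Finally,
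$$
0\equiv b_{12}b_{13}=z\rho_1-z\gamma_2-z\gamma_3+(z_{22}z_{33})(z_{32}z_{23})z_{42}z_{43},
$$
and the last term is in $H^2$. Thus $z\rho_1\equiv z\gamma_1\equiv2\theta$, and $z\phi\equiv4\cdot5\theta-5\cdot4\theta=0$.
\end{proof}

\begin{lemma}\label{lem:r}
There is a non-zero ideal $\fr\subseteq\n$ such that $\Min(R/(\phi))\subseteq\Ass(R/\fr)$, and such that $\n$ is associated to $\fr^3$ but not to $\fr$ or $\fr^2$.
\end{lemma}

\begin{proof}
Rename the variables $y_1,\dots,y_{12}$. Let $R'=K[y_1,\dots,y_5]$, let $\n'=(y_1,\dots,y_5)$, and let $\fe=(y_1y_2,y_2y_3,y_3y_4,y_4y_5,y_5y_1)\subseteq R'$ be the edge ideal of the $5$-cycle. We recall the known behavior of its first three powers (see \cite{CMS}). Clearly $\n'$ is not associated to the radical ideal $\fe$, and $\fe^3:y_1\cdots y_5=\n'$. Suppose that $\fe^2:\mu=\n'$ for a monomial $\mu$. The generators of $\fe^2$ have degree $4$, and degree at most $2$ in each variable. So $\mu$ is square-free of degree at least $3$. Square-free monomials of degree $4$ lie in $\fe^2$, so $\mu=y_iy_jy_k$. But then $y_i\mu,y_j\mu,y_k\mu\in\fe^2$ forces a triangle in the $5$-cycle. Hence $\n'$ is not associated to $\fe^2$.

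Put $\fr_0=\fe R+(y_6,\dots,y_{12})$. As an $R'$-module, $R/\fr_0^n$ is a direct sum of copies of $R'/\fe,\dots,R'/\fe^n$, each of which occurs, and $y_6,\dots,y_{12}$ act nilpotently on it. So $\n$ is associated to $\fr_0^n$ exactly when $n\ge3$.

Let $\fr=\phi\,\fr_0$. The minimal primes of $(\phi)$ have height one, so they are minimal over $\fr$. The remaining claims follow from the exact sequence $0\to R/\fr_0^n\to R/\fr^n\to R/(\phi^n)\to0$.
\end{proof}

The next lemma produces an element with the same property as $\phi$ that has many factorizations, with the factors subject to strong conditions.

\begin{lemma}\label{lem:gadget}
Let $N\ge1$. There are a polynomial ring $S$ over $K$, with $\m$ the ideal generated by its variables, $\m$-primary ideals $L\subseteq\fh$, and elements $\psi\in\fh$ and $f,g_1,g_1',\dots,g_N,g_N'\in\m$, such that the following hold with $\fg=(g_1,g_1',\dots,g_N,g_N')$.
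\begin{enumerate}
\item $f\notin\fh$ and $\m f\subseteq L^2$.
\item $g_ig_i'=f$ for all $i$. The products $g_ig_j$ and $g_i'g_j'$ lie in $L^2$ for all $i,j$, and so does $g_ig_j'$ for $i\ne j$.
\item $\fg\cdot(L+(\psi))\subseteq L^2$.
\item There are an integer $d\ge1$ and a surjection of $K$-algebras $\pi\colon S\to K[t]$ with $\pi(\fg)=0$, $\pi(L)=(t^{d+2})$ and $\pi(\psi)=t^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=H+(\phi)\subseteq\n$. By Lemma~\ref{lem:seed}, $E^2=H^2$. Choose an even $s\ge6$ with $\binom{s}{s/2}\ge2N$, and let $S$ be the tensor product of $2s$ copies of $R$. Write $\n_l,H_l,E_l,\phi_l$ for the extensions to $S$ of $\n,H,E,\phi$ from the $l$th copy. For $c\in\mathbb N^{2s}$ put $|c|=\sum c_l$, $E^c=\prod E_l^{c_l}$ and $\phi^c=\prod\phi_l^{c_l}$. Let $\eps_l$ be the $l$th unit vector, and let $\one=\sum\eps_l$.

Let $\cF$ be the set of $c\in\{0,1\}^{2s}$ with $|c|=s$ and $c_{2l-1}=c_{2l}$ for all $l$. It has $\binom{s}{s/2}$ elements and is closed under $c\mapsto\one-c$. Put $\cF^+=\cF\cup\{s\eps_1\}$. No two members of $\cF^+$ differ by a vector $\eps_p-\eps_q$ with $p\ne q$. Define
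$$
\fh=\sum_l H_l,\qquad
L=H_1^{s+1}+\sum_{\substack{l,\ |c|=s-1\\ c+\eps_l\notin\cF^+}}H_lE^c .
$$
Then $L\subseteq\fh$. Both ideals are $\m$-primary, because $L$ contains $H_1^{s+1}$ and contains $H_l^s$ for $l\neq1$.

\smallskip
\emph{Claim. If $|a|=2s$, $a\ne\one$, and $a$ has at least $s$ non-zero entries, then $E^a\subseteq L^2$.}
\smallskip

Some entry $a_l$ is at least $2$, so $E^a=H_l^2E^{a-2\eps_l}$. Write $a-2\eps_l=c+c'$ with $c,c'\in\mathbb N^{2s}$ and $|c|=|c'|=s-1$. This sum has at least five non-zero entries, so we may assume that $c$ is non-zero in three positions $p_1,p_2,p_3$. Choose $q$ with $c'_q>0$, and consider the three splittings
$$
a-2\eps_l=c^{(\nu)}+c'^{(\nu)},\qquad c^{(\nu)}=c-\eps_{p_\nu}+\eps_q,\qquad c'^{(\nu)}=c'+\eps_{p_\nu}-\eps_q\qquad(\nu=1,2,3).
$$
At most one of the three vectors $c^{(\nu)}+\eps_l$ lies in $\cF^+$, and at most one of the three vectors $c'^{(\nu)}+\eps_l$ does. So for some $\nu$ neither does, and $E^a=(H_lE^{c^{(\nu)}})(H_lE^{c'^{(\nu)}})\subseteq L^2$. This proves the claim.

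Choose $N$ distinct complementary pairs $\{c,\one-c\}$ in $\cF$, and let $g_i=\phi^c$ and $g_i'=\phi^{\one-c}$ for the $i$th pair. Put $f=\phi^{\one}$. Let $z$ be the variable $z_{11}$ of the first copy of $R$, and put $d=2s$ and $\psi=z^{d}\in H_1^s$.

(1) The image of $f$ in $S/\fh=(R/H)^{\otimes2s}$ is a tensor product of non-zero elements, so $f\notin\fh$. For each $l$ and any $p\neq l$ we have $\n_lf\subseteq E^{\one+\eps_l}\subseteq E^{\one+\eps_l-\eps_p}$, and the claim applies.

(2) Apply the claim to $a=c+c'$, where $c,c'\in\cF$ and $c'\ne\one-c$.

(3) Let $c\in\cF$. If $|c'|=s-1$ and $c'+\eps_l\notin\cF^+$, then $c+c'+\eps_l\ne\one$, so $\phi^cH_lE^{c'}\subseteq E^{c+c'+\eps_l}\subseteq L^2$. Also $\phi^cH_1^s\subseteq E^{c+s\eps_1}\subseteq L^2$, which accounts for $H_1^{s+1}$ and for $\psi$.

(4) Let $\pi$ send $z$ to $t$ and all other variables to $0$. Then $\pi(H_1)=(t^2)$, $\pi(\fg)=0$, and $\pi(E_l)=0$ for $l\ne1$. So $\pi$ kills $H_lE^c$ unless $c+\eps_l=s\eps_1$, and that term does not occur in $L$. Hence $\pi(L)=(t^{2s+2})$.
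\end{proof}

\section{Proofs of the Main Results}\label{sect:main}

We first prove the exact formula and draw its consequences, and then construct the ideals of Theorem~\ref{thm:counter}.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We show for arbitrary filtrations that
$$
\cA_k^e(W_\bullet)=\bigcup_{i+j=k}\cA_i^e(I_\bullet)*\cA_j^e(J_\bullet).
$$
The second formula of the theorem then follows from Lemma~\ref{lem:basic}.

Let $\cP=W_{k+1}:h=W_{k+1+e}:h$ be prime, with $h\in W_k$. Put $P=\cP\cap A$ and $Q=\cP\cap B$. Let $U_i$ be the image of $I_i\cap(I_{i+1+e}:P)$ in $I_i/I_{i+1}$, and let $V_j$ be the image of $J_j\cap(J_{j+1+e}:Q)$ in $J_j/J_{j+1}$. By Lemma~\ref{lem:key} and \eqref{eq:gr}, the class of $h$ in $W_k/W_{k+1}$ lies in the submodule $\bigoplus_{i+j=k}U_i\otimes_KV_j$. This class has annihilator $\cP$, so $\cP\in\Ass(U_i\otimes_KV_j)$ for some $i+j=k$. By \eqref{eq:tensor} and the contraction statement after it, $P\in\Ass U_i$, $Q\in\Ass V_j$, and $\cP$ is minimal over $P+Q$. So there is $f\in I_i$ with $I_{i+1}:f=P$ and $Pf\subseteq I_{i+1+e}$, which means that $P\in\cA_i^e(I_\bullet)$. Likewise $Q\in\cA_j^e(J_\bullet)$.

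For the converse we multiply witnesses, as in \cite[Lemma 3.2]{SW}. Let $i+j=k$. Let $f\in I_i$ witness $P\in\cA_i^e(I_\bullet)$, let $g\in J_j$ witness $Q\in\cA_j^e(J_\bullet)$, and let $\cP$ be minimal over $P+Q$. Then
$$
(P+Q)fg\subseteq I_{i+1+e}J_j+I_iJ_{j+1+e}\subseteq W_{k+1+e}.
$$
By \eqref{eq:gr}, the class of $fg$ in $W_k/W_{k+1}$ generates a copy of $(A/P)\otimes_K(B/Q)$. Hence $W_{k+1}:fg=W_{k+1+e}:fg=P+Q$. Choose $c\in C$ with $(P+Q):c=\cP$. Then $cfg$ witnesses $\cP\in\cA_k^e(W_\bullet)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:primary}]
By \cite[Lemmas 2.5 and 3.1]{SW}, over any field we have $(I+J)^n=\bigcap_{k,\ell}D_{k\ell}$ and $\Ass(C/D_{k\ell})\subseteq\Min(C/(P_k+Q_\ell))$. So $D_{k\ell}$ has no embedded primes, and it is the intersection of the primary ideals $D_{k\ell}C_\cP\cap C$ for $\cP\in\Ass(C/D_{k\ell})$. Since $\cP$ determines $(k,\ell)$ by contraction, we obtain a primary decomposition of $(I+J)^n$ with distinct radicals.

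Let $D$ be the intersection of those components whose radicals are associated to $(I+J)^n$. Then $D/(I+J)^n$ embeds in $C/(I+J)^n$, and also in the direct sum of the quotients of $C$ by the other components. It therefore has no associated prime, so it is zero. No further component can be omitted, and Theorem~\ref{thm:formula} identifies the radicals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:persist}]
(1) Suppose that $P\in\cA_i^e(I)$ and $Q\in\cA_j^e(J)$ with $i+j+e=n-1$. Then $P$ is associated to $I^{i+1+e}$ and $Q$ is associated to $J^{j+1}$. With Theorem~\ref{thm:formula}, this gives the inclusion $\subseteq$.

Conversely, let $P\in\Ass(A/I^a)$ and $Q\in\Ass(B/J^b)$ with $a+b=n+1$. We use Lemma~\ref{lem:basic} throughout. Let $i_0$ be the least integer with $P\in\cA_{i_0}^0(I)$. Then $i_0\le a-1$, and by persistence $P$ is associated to $I^m$ for all $m>i_0$. Since $n-i_0\ge b$, the prime $Q$ is associated to $J^{n-i_0}$. So
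$$
Q\in\cA_j^{e'}(J)\quad\text{for some $j,e'$ with } j+e'=n-i_0-1.
$$
Now $n-j>i_0$, so $P$ is associated to $I^{n-j}$. Hence
$$
P\in\cA_i^e(I)\quad\text{for some $i,e$ with } i+e=n-j-1=i_0+e'.
$$
The minimality of $i_0$ gives $i\ge i_0$, so $e\le e'$ and $Q\in\cA_j^e(J)$. As $i+j+e=n-1$, Theorem~\ref{thm:formula} shows that every prime minimal over $P+Q$ is associated to $(I+J)^n$. This proves the formula. Its right side increases with $n$, so $I+J$ is persistent.

(2) Assume (c). Let $P\in\cA_i^e(I)$ and $Q\in\cA_j^e(J)$ with $i+j+e=n-1$. Then $P\in\cA_{n-j}^0(I)$ by (c), and $Q\in\cA_j^0(J)$. So Theorem~\ref{thm:formula} gives (a). Clearly (a) implies (b).

Finally, $J_0:u^2v^2=Q_0$, while $J_0^n=(u,v)^{4n}$ for $n\ge2$. So $Q_0\in\cA_j^e(J_0)$ exactly when $j=e=0$. For a prime $P$ of $A$ the ideal $P+Q_0$ is prime, and Theorem~\ref{thm:formula} gives
\begin{equation}\label{eq:test}
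P+Q_0\in\Ass\bigl(C/(I+J_0)^n\bigr)\iff P\in\Ass(I^{n-1}/I^n).
\end{equation}
Hence (b) implies (c).
\end{proof}

We turn to Theorem~\ref{thm:counter}, and at first we ignore the grading. The idea is to make a copy of $R/\phi\n$ appear in $A/I^2$ and to let its socle be the entire socle of $A/I^2$. Lemma~\ref{lem:seed} then keeps this socle outside $I$.

\begin{proposition}\label{prop:affine}
There are a polynomial ring $A$ over $K$ and non-zero ideals $I,I'$ that satisfy parts \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:counter}, with $P$ the ideal generated by all the variables.
\end{proposition}

\begin{proof}
\emph{Step 1: the ideals.} For each of the twelve variables $z$ of $R$, use Lemma~\ref{lem:seed} to write
$$
z\phi=\sum_{i\in T_z}\alpha_i\alpha_i',\qquad \alpha_i,\alpha_i'\in H,
$$
where the index sets $T_z$ partition $\{1,\dots,N\}$. Apply Lemma~\ref{lem:gadget} with this $N$. Let $A=S\otimes_KR$, where $R$ is a new copy and carries $H$, $\phi$, $\n$ and the ideal $\fr$ of Lemma~\ref{lem:r}. Let $P=\m A+\n A$, and extend $\pi$ to an $R$-algebra map $A\to R[t]$. Put
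$$
h_z=\sum_{i\in T_z}g_i\alpha_i,\qquad h_z'=\sum_{i\in T_z}g_i'\alpha_i'.
$$
For a proper ideal $\fs$ of $R$ let $M(\fs)=LA+\psi\fs A$, and set
$$
M=M(\fr),\qquad I_-=M+(h_z,h_z'\text{ for all }z),\qquad I_+=M+\fg A .
$$
Let $\Sigma\subseteq R$ be the set of non-zerodivisors on $R/(\phi)$, and let $I^*=\Sigma^{-1}I_-\cap A$. Define
$$
I=I_+\cap I^*\cap(\fh A+HA),\qquad I'=M(\n\fr).
$$
Then $M\subseteq I_-\subseteq I\subseteq I_+\subseteq\m A$ and $\Sigma^{-1}I=\Sigma^{-1}I_-$. Since $f\notin\fh$ and $\phi\notin H$, the image of $f\phi$ in $(S/\fh)\otimes_K(R/H)$ is non-zero. Thus
\begin{equation}\label{eq:notin}
f\phi\notin I .
\end{equation}

Every module below is killed by a power of $\m$. So its associated primes over $A$ are the ideals $\m A+\mathfrak qA$, where $\mathfrak q$ runs over its associated primes over $R$. Put
$$
\cB_n=\{0\}\cup\bigcup_{j=1}^n\Ass(R/\fr^j).
$$
By Lemma~\ref{lem:r}, $\Min(R/(\phi))\subseteq\cB_1$, and $\n\in\cB_n$ exactly when $n\ge3$. Part (1) will follow once we show that
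\begin{equation}\label{eq:goal}
\Ass_R(A/I^n)=\Ass_R(A/(I')^n)=\cB_n\cup\{\n\}\qquad\text{for all }n\ge1 .
\end{equation}

\smallskip
\emph{Step 2: the powers of $M(\fs)$.} Let $L_{n,j}=L^{n-j}(L+(\psi))^j$ for $0\le j\le n$. These ideals lie in $\fh$ and increase with $j$. They increase strictly, because $\pi(L_{n,j})=(t^{(d+2)n-2j})$. We have $M(\fs)^n=\sum_jL_{n,j}\otimes\fs^j$. A basis of $S$ adapted to the $L_{n,j}$ therefore gives an isomorphism of $R$-modules
\begin{equation}\label{eq:split}
A/M(\fs)^n\cong\bigl((S/L_{n,n})\otimes_KR\bigr)\oplus\bigoplus_{j=1}^n\bigl((L_{n,j}/L_{n,j-1})\otimes_KR/\fs^j\bigr),
\end{equation}
with all summands non-zero. In particular $\Ass_R(A/M^n)=\cB_n$.

\smallskip
\emph{Step 3: the ideal $I'$.} The ideals $(\n\fr)^j$ and $\fr^j$ agree away from $\n$, and $\n^{j-1}\fr^j/\n^j\fr^j\neq0$. So $\Ass(R/(\n\fr)^j)=\Ass(R/\fr^j)\cup\{\n\}$, and \eqref{eq:split} gives \eqref{eq:goal} for $I'$.

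Choose $\kappa\in L$ with $\pi(\kappa)=t^{d+2}$, and choose $\omega\in\fr\setminus\n\fr$. Then $\kappa\psi\omega\in I'$ and $\n\kappa\psi\omega\subseteq(I')^2$. In every element of $\pi((I')^2)$, the coefficient of $t^{2d+2}$ lies in $\n\fr$. So $\kappa\psi\omega\notin(I')^2$, and $P\in\Ass(I'/(I')^2)$.

\smallskip
\emph{Step 4: $I^n$ for $n\ge3$.} Lemma~\ref{lem:gadget}(3) gives $\fg M\subseteq L^2A\subseteq M^2$. Lemma~\ref{lem:gadget}(2) gives $\fg^2\subseteq L^2+(f)$. Moreover $fg_i=g_i^2g_i'\in L^2\fg\subseteq L^3$, and likewise $fg_i'\in L^3$. Thus $\fg^3\subseteq L^3$, and $I_+^n=M^n$ for $n\ge3$. So $I^n=M^n$ for $n\ge3$, and \eqref{eq:goal} holds for these $n$ by Step 2.

\smallskip
\emph{Step 5: $I^2$.} By Lemma~\ref{lem:gadget}(2), $h_zh_z'\equiv fz\phi$ modulo $L^2A$. All other products of two of the elements $h_z,h_z'$, including squares, lie in $L^2A$. Since $\fg M\subseteq M^2$ and $\m f\subseteq L^2$, we obtain
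$$
I_-^2=M^2+f\phi\n,\qquad I_+^2=M^2+fR .
$$
These sums of $R$-modules are direct, because $M^2\subseteq\fh A$ and $f\notin\fh$. Hence $I^2=M^2\oplus f\fc$ for an ideal $\fc$ of $R$ containing $\phi\n$. From $\Sigma^{-1}I^2=\Sigma^{-1}I_-^2$ we get $\fc\subseteq\Sigma^{-1}(\phi)\cap R=(\phi)$. By \eqref{eq:notin}, $\phi\notin\fc$. Since $(\phi)/\phi\n\cong K$, it follows that $\fc=\phi\n$.

As $f\in\m\setminus L_{2,2}$, the adapted basis in \eqref{eq:split} for $n=2$ can be chosen to contain both $1$ and $f$. It shows that $A/I^2$ is the direct sum of the copy of $R/\phi\n$ generated by $f$ and of copies of $R$, $R/\fr$ and $R/\fr^2$, each of which occurs. Since $\Ass(R/\phi\n)=\Min(R/(\phi))\cup\{\n\}$, this proves \eqref{eq:goal} for $n=2$.

Since $\n\notin\cB_2$, the same decomposition shows that $(I^2:\n)/I^2$ is the one-dimensional vector space spanned by $f\phi$. By \eqref{eq:notin} this space meets $I/I^2$ in zero. Therefore $P\notin\Ass(I/I^2)$.

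\smallskip
\emph{Step 6: $I$ itself.} We bound the associated primes of the three ideals whose intersection is $I$. The argument for \eqref{eq:split}, applied to the chain $L+\fg\subseteq L+\fg+(\psi)$, gives $\Ass_R(A/I_+)\subseteq\cB_1$. A prime in $\Ass_R(A/I^*)$ is disjoint from $\Sigma$, so it is $0$ or a minimal prime of $(\phi)$. The third ideal contributes only $\n$. Hence $\Ass_R(A/I)\subseteq\cB_1\cup\{\n\}$.

Conversely, $I\cap R=0$, and $I:_Rf\phi=\n$ by Step 5 and \eqref{eq:notin}. Also $I:_R\psi=\fr$, because $\psi\fr\subseteq I$ and $\pi(I_+)=t^{d+2}R[t]+t^d\fr R[t]$. So $R$, $R/\n$ and $R/\fr$ all embed in $A/I$. This completes the proof of \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $A,I,I',P$ from Proposition~\ref{prop:affine}. In $\widehat A=A[x_0]$, let $\widehat I$ and $\widehat I'$ be generated by the homogenizations of generators of $I$ and $I'$. Consider the automorphism of $A[x_0,x_0^{-1}]$ that fixes $x_0$ and multiplies every variable of $A$ by $x_0$. It carries the extensions of $\widehat I$ and $\widehat I'$ to those of $I$ and $I'$, and it preserves the extension of $P$. So $\widehat I$, $\widehat I'$ and $P\widehat A$ satisfy (1) and (2) as far as primes not containing $x_0$ are concerned.

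To deal with the other primes, do the following for $m=1,2,\dots,\dim\widehat A$ in turn. List the primes of height $m$ that contain $x_0$ and are associated to some power of the current $\widehat I$ or $\widehat I'$. These are homogeneous, and there are finitely many by \cite{Br}. Multiply both ideals by their product. This changes nothing after $x_0$ is inverted.

If $\fp$ was listed, then every power of either final ideal has the form $\fp\mathfrak a$ with $\mathfrak a\ne0$. By Nakayama's lemma $(\mathfrak a/\fp\mathfrak a)_\fp\ne0$, so $\fp$ is associated to that power. Now suppose that $\fp$ contains $x_0$, has height $m$, and was not listed. Then it was associated to no power of either ideal at step $m$. That step and the later ones do not change the localizations at $\fp$. So $\fp$ is associated to no power of either final ideal.

Thus all powers of both final ideals have the same associated primes containing $x_0$, which proves (1) and (2). Part (3) follows from (1), (2) and \eqref{eq:test}.
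\end{proof}

\section{Some Concluding Examples}

We end by comparing Theorem~\ref{thm:formula} with the bounds \eqref{eq:NT}.

\begin{example}
Both inclusions in \eqref{eq:NT} can be strict for homogeneous ideals in polynomial rings, over any field. (For singular rings see \cite[Example 4.3]{NT}.) Take $I$ and $P$ from Theorem~\ref{thm:counter}, and let $n=2$. For $J=J_0$, the prime $P+Q_0$ lies in the upper bound but is not associated to $(I+J)^2$. Next let $J$ and $Q$ be copies of $I$ and $P$ in new variables. Then $P+Q$ is associated to $(I+J)^2$ by Theorem~\ref{thm:persist}(1). It is not in the lower bound, since $P\notin\Ass(I/I^2)$ and $Q\notin\Ass(J/J^2)$.
\end{example}

\begin{example}\label{ex:singular}
For general algebras, even the two sequences $\Ass(A/I^n)$ and $\Ass(I^{n-1}/I^n)$ together carry too little information. Let $T=K[y,z]$, and for $i,e\ge0$ let
$$
X_{i,e}=(T\xi\oplus T\eta)\big/\bigl(y^{i+1}\xi,\ zy^i\xi-y^{i+1+e}\eta\bigr).
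$$
Over $K[z]$, this module is generated by the $y^a\xi$ with $a\le i$ and the $y^b\eta$ with $b\le i+1+e$, subject only to $zy^i\xi=y^{i+1+e}\eta$. So the $K[z]$-torsion of $X_{i,e}/y^nX_{i,e}$ is $Ky^i\xi$ for $i<n\le i+1+e$, and is zero for all other $n$.

Let $X$ be a finite direct sum of such modules. Let $A=T\ltimes X$ be the trivial extension, whose spectrum we identify with that of $T$. Put $I=yA$ and $P=(y,z)$. By the computation above, $P\in\cA_i^e(I)$ exactly when one of the chosen summands is $X_{i,e'}$ with $e'\ge e$. The only other prime that occurs is $(y)$, and it is associated to every $I^{n-1}/I^n$.

Take $X=X_{0,2}\oplus X_{1,0}$ or $X=X_{0,0}\oplus X_{1,1}$. In both cases $P\in\Ass(A/I^n)$ exactly for $n\le3$, and $P\in\Ass(I^{n-1}/I^n)$ exactly for $n\le2$. Construct $B$, $J$ and $Q$ in the same way from $X_{0,1}$. By Theorem~\ref{thm:formula}, $P+Q$ is associated to $(I+J)^3$ in the second case but not in the first.
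\end{example}

We do not know whether the phenomenon of Example~\ref{ex:singular} occurs in polynomial rings.

\end{document}
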